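\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\w}{\wedge}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Associative Cones and Cayley 4-folds with Symmetries:\\
Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

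In this article we give short proofs of the main results of Lotay \cite{Lotay}, who exhibited $\U(1)$-invariant \emph{associative} cones in $\R^7$ and $\SU(2)$-invariant \emph{Cayley 4-folds} in $\R^8$. His examples come from evolution equations, justified by the Cauchy--Kowalevsky Theorem and the extension theorems of Harvey and Lawson \cite{HL}, and are integrated by finding conserved quantities. We use no existence theory for partial differential equations. For the Cayley examples we need no differential equation at all: a linear change of coordinates shows that they are rotated copies of one classical submanifold.

Two statements in \cite{Lotay} are false as printed, so we prove corrected versions. Theorem 5.3 there, on Cayley 4-folds, only needs the case where all four constants vanish to be excluded. Theorem 4.4 there says that certain associative cones are closed cones over $T^2$ for generic initial data. We show that this happens for a dense set of measure zero, and we determine that set.

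Section \ref{s2} fixes conventions and lists the two algebraic facts that we quote.

Section \ref{s3} treats the associative cones. It proves \cite[Theorems 4.2 \& 4.3]{Lotay} and then settles when the cones close up. The answer is a rationality condition on a period, of the kind found for special Lagrangian cones by Haskins \cite{Haskins} and Joyce \cite{Joyce}. Circle-invariant associative cones are also studied, through the Toda lattice, by Kong, Terng and Wang \cite{KTW}.

Section \ref{s4}, which is independent of Section \ref{s3}, proves \cite[Theorems 5.2 \& 5.3]{Lotay}. Lotay's octic and three quartics reduce to one quaternionic equation, whose solutions are $\Spin(7)$-congruent to the \emph{Lagrangian catenoid} of \cite[\S III.3.B]{HL}. The rotation we use lies in the stabilizer of a Cayley plane, described in \cite[\S IV.1]{HL}. Rotating special Lagrangian necks by $\Spin(7)$ to obtain Cayley 4-folds is an idea that appears in Englebert \cite{Englebert}. Other invariant examples are given by Trinca \cite{Trinca} and Romshoo \cite{Romshoo}. Lotay records an overlap between his examples and those of Gu and Pries \cite{GP}, a paper we have not been able to consult.

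\begin{notes}\leavevmode
\begin{itemize}
\item[(a)] Statements and theorem numbers from \cite{Lotay} refer to the 2006 arXiv text. We do not revisit its ruled examples or the further systems in its last section.
\item[(b)] A submanifold may be immersed unless we call it embedded. The \emph{link} of a cone is its intersection with the unit sphere, and a cone is \emph{closed} if its link is.
\end{itemize}
\end{notes}

\section{Calibrations on $\R^7$ and $\R^8$}\label{s2}

On $\C^m$ we have the real inner product $\langle\,,\rangle$, the K\"ahler form $\omega(\bu,\bv)=\langle i\bu,\bv\rangle$ and the form $\Omega=dz_1\w\dots\w dz_m$.

\begin{dfn}
On $\R^7=\R\oplus\C^3$, with coordinates $(x,z_1,z_2,z_3)$, and on $\R^8=\C^4$, let
\[
\varphi_0=dx\w\omega+\Re\Omega\qquad\text{and}\qquad
\Phi_0=\tfrac12\,\omega\w\omega+\Re\Omega
\]
respectively. These are the forms used in \cite{Lotay}, and their stabilizers are $\Gt\supset\SU(3)$ and $\Spin(7)$. An oriented 3-fold is \emph{associative} if $\varphi_0$ restricts to its volume form, and an oriented 4-fold is \emph{Cayley} if $\Phi_0$ does. Cross products are defined by
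\[
\langle\bu\times\bv,\bw\rangle=\varphi_0(\bu,\bv,\bw),\qquad
\langle\bu_1\times\bu_2\times\bu_3,\bw\rangle=\Phi_0(\bu_1,\bu_2,\bu_3,\bw).
\]
\end{dfn}

To show that a submanifold is associative or Cayley, it is thus enough to find an orthogonal basis of each tangent space on which the form equals the product of the lengths.

We quote two facts from \cite[\S IV.1]{HL}. First, $|\bu\times\bv|=|\bu||\bv|$ for orthogonal $\bu,\bv\in\R^7$. Second, $|\Phi_0(\bu_1,\dots,\bu_4)|\le|\bu_1|\cdots|\bu_4|$. The second is needed only for the following standard observation, which we use in Theorem \ref{all}.

\begin{prop}\label{unique}
A Cayley 4-plane containing independent vectors $\bu_1,\bu_2,\bu_3$ is spanned by them and $\bu_1\times\bu_2\times\bu_3$.
\end{prop}

\begin{proof}
We may assume that $\bu_1,\bu_2,\bu_3$ extend to an oriented orthonormal basis $\bu_1,\dots,\bu_4$ of the plane. Then $\bu_1\times\bu_2\times\bu_3$ has length at most $1$ and inner product $1$ with $\bu_4$, so it equals $\bu_4$.
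\end{proof}

\section{$\U(1)$-invariant associative cones}\label{s3}

\subsection{The cones and their conserved quantities}

\begin{dfn}
Let $\alpha_1,\alpha_2,\alpha_3$ be coprime integers with sum zero, and put
\[
V(x,z_1,z_2,z_3)=(0,i\alpha_1z_1,i\alpha_2z_2,i\alpha_3z_3).
\]
The maps $e^{sV}$ form a subgroup $\U(1)\subset\SU(3)\subset\Gt$.
\end{dfn}

For $\p=(x,z)$ and $\bw=(\xi,\zeta)$ in $\R\oplus\C^3$ we have
\[
\varphi_0(\p,V\p,\bw)=\xi\,\omega(z,Vz)+x\,\omega(Vz,\zeta)+\Re\det(z,Vz,\zeta).
\]
Reading off the coefficients of $\xi$ and $\zeta_j$, the equation $\dot\p=\p\times V\p$ is
\begin{equation}\label{ode}
\dot x=\sum_{j}\alpha_j|z_j|^2,\qquad
\dot z_j=-\alpha_jxz_j+i(\alpha_k-\alpha_l)\,\overline{z_kz_l},
\end{equation}
where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. This is the system in \cite[Theorem 4.2]{Lotay}. If $V\p(0)=0$ the solution is constant and generates only a ray, so we set this case aside.

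\begin{thm}\label{cone}
Let $\p(0)\in S^6$ with $V\p(0)\neq0$. The solution $\p(t)$ of \eqref{ode} exists for all $t\in\R$ and stays in $S^6$, the function $\Re(z_1z_2z_3)$ is constant along it, and
\[
M=\{re^{sV}\p(t):r>0,\ s,t\in\R\}
\]
is an associative 3-fold.
\end{thm}

\begin{proof}
Since $\dot\p\perp\p$, the solution stays in $S^6$ and so exists for all time. The zeros of $V$ are stationary points, so $V\p(t)$ never vanishes. As $\sum\alpha_j=0$, \eqref{ode} shows that the derivative of $z_1z_2z_3$ is purely imaginary.

Put $\bu=e^{sV}\p(t)$. Because $e^{sV}\in\Gt$ commutes with $V$, the derivatives of $r\bu$ in $r,s,t$ are $\bu$, $rV\bu$ and $r\,\bu\times V\bu$. These are orthogonal, with lengths $1$, $r|V\bu|$ and $r|V\bu|$. On them $\varphi_0$ takes the value $r^2|\bu\times V\bu|^2$, which is the product of the lengths.
\end{proof}

From now on let $\alpha_2=\alpha_3$. Changing the sign of $V$ only reverses $s$ and $t$, so we take $(\alpha_1,\alpha_2,\alpha_3)=(2,-1,-1)$. Then $\dot z_1=-2xz_1$, and after applying an element of $\U(1)$ we have $z_1=y\ge0$ for all $t$. In terms of $\xi_\pm=z_2\pm\bar z_3$, the system on $S^6$ is
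\begin{equation}\label{reduced}
\dot x=x^2+3y^2-1,\qquad \dot y=-2xy,\qquad \dot\xi_\pm=(x\mp3iy)\,\xi_\pm .
\end{equation}
Hence, for constants $c_\pm\in\C$,
\begin{equation}\label{solution}
\sqrt{y}\,\xi_\pm=c_\pm e^{\mp i\theta},\qquad\text{where }\theta(t)=3\int_0^ty\,dt .
\end{equation}

\begin{thm}\label{constants}
With these normalizations, the quantities
\begin{align*}
A&=\Re(z_1z_2z_3),& B&=|z_1|(x^2+|z_1|^2-1),\\
C&=\Re\big(z_1(z_2^2-z_3^2)\big),& D&=\Im\big(z_1(z_2^2+z_3^2)\big)
\end{align*}
are constant in $t$. They satisfy $4A^2+C^2+D^2=B^2$.
\end{thm}

\begin{proof}
Expanding gives $y|\xi_\pm|^2=-B\pm2A$ and $y\,\xi_+\xi_-=C+iD$. The left-hand sides are constant by \eqref{solution}, and $|y\,\xi_+\xi_-|^2=y|\xi_+|^2\cdot y|\xi_-|^2$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.4]{Lotay} applies Sard's Theorem to these four functions together with $|\p|^2$ and $\Im z_1$, and concludes that generic solutions lie on compact curves. By the relation above, every value that arises with $|\p|=1$ and $\Im z_1=0$ lies in a set of measure zero, about which Sard's Theorem says nothing.
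\end{remark}

\subsection{When the cones close up}

Let $b=-B=|z_1|(|z_2|^2+|z_3|^2)$. On $S^6$ this function takes values in $[0,b_*]$, where $b_*=2/(3\sqrt3)$. If $b=0$, then \eqref{ode} shows that $M$ lies in a 3-plane. If $b=b_*$, then $x\equiv0$ and $M$ is special Lagrangian in $\C^3$.

Suppose that $0<b<b_*$, and write
\[
y^3-y+b=(y+y_0)(y-y_1)(y-y_2),\qquad y_0>0,\quad 0<y_1<y_2 .
\]
The point $(x,y)$ moves on the closed curve $x^2=1-y^2-b/y$, $y_1\le y\le y_2$, where the first two equations of \eqref{reduced} have no stationary point. It therefore goes once round the curve in some least time $T$. Since $|\dot y|=2|x|y$, the angle $\theta$ increases in that time by
\[
\Theta(b)=3\int_{y_1}^{y_2}\frac{dy}{\sqrt{1-y^2-b/y}}\,.
\]
We study this integral by moving the contour, a device familiar from the spherical pendulum \cite{Weinstein}.

\begin{prop}\label{period}
$\Theta$ is an increasing homeomorphism from $(0,b_*)$ onto $(3\pi/2,\sqrt3\,\pi)$.
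\end{prop}

\begin{proof}
On the upper half-plane, with all arguments taken in $[0,\pi]$, let
\[
h(\zeta)=\zeta^{1/2}(\zeta+y_0)^{-1/2}(\zeta-y_1)^{-1/2}(\zeta-y_2)^{-1/2}.
\]
Its boundary values are $-i(1-y^2-b/y)^{-1/2}$ on $(-y_0,0)\cup(y_1,y_2)$ and are real elsewhere. Its singularities have order $\frac12$, and $h(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$ at infinity. Apply Cauchy's Theorem to large half-discs and take imaginary parts:
\[
\Big(\int_{-y_0}^0+\int_{y_1}^{y_2}\Big)\frac{dy}{\sqrt{1-y^2-b/y}}=\pi .
\]
Substituting $y=-y_0\tau$ in the first integral and using $b=y_0^3-y_0$, we find
\[
\Theta=3\pi-3\int_0^1\frac{d\tau}{\sqrt{(1-\tau)(1+\tau+\kappa/\tau)}}\,,
\qquad \kappa=1-y_0^{-2}.
\]
As $b$ increases from $0$ to $b_*$, $y_0$ increases from $1$ to $2/\sqrt3$ and $\kappa$ from $0$ to $\frac14$. The last integral is continuous and strictly decreasing in $\kappa\in[0,\frac14]$. It equals $\pi/2$ at $\kappa=0$, and at $\kappa=\frac14$ it equals
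\[
\int_0^1\Big(1-\frac1{2\tau+1}\Big)\frac{d\tau}{\sqrt{\tau(1-\tau)}}=\pi-\frac{\pi}{\sqrt3}\,.\qedhere
\]
\end{proof}

The next result replaces \cite[Theorem 4.4]{Lotay}.

\begin{thm}\label{closing}
Let $\alpha_2=\alpha_3$ and $0<b<b_*$. If $\Theta(b)/\pi$ is rational, then $M$ is a closed cone over an embedded torus. Otherwise $M$ is not closed. Consequently, the initial values that give closed cones over $T^2$ form a subset of $S^6$ which is dense, but is meagre and has measure zero.
\end{thm}

\begin{proof}
The flows of $V\p$ and $\p\times V\p$ commute, and the link $L$ of $M$ is the orbit of $\p(0)$ under the resulting action of $\R^2$. The point $e^{sV}\p(t)$ has the same coordinates $(x,z_1)$ as $\p(0)$ exactly when $(s,t)=(m\pi,nT)$ with $m,n\in\Z$. By \eqref{solution}, its other coordinates are then
\begin{equation}\label{return}
(\xi_+,\xi_-)=(-1)^m\big(e^{-in\Theta}\xi_+(0),\,e^{in\Theta}\xi_-(0)\big),
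\end{equation}
and this pair is nonzero because $b>0$. If $\Theta/\pi$ is rational, the stabilizer of $\p(0)$ is therefore a lattice of rank two, and $L$ is an embedded torus. If not, the points \eqref{return} form a countable dense subset of a circle. They make up the intersection of $L$ with an affine subspace, so $L$ is not closed.

The function $b$ has no critical points on the dense open set $\{0<b<b_*\}\subset S^6$, so it is an open map there. By Proposition \ref{period}, the values of $b$ with $\Theta(b)/\pi$ rational are countable and dense in $(0,b_*)$. Finally, each level set of $b$, including those for $0$ and $b_*$, is closed, nowhere dense and of measure zero, since $b^2$ is a polynomial which is not constant on $S^6$.
\end{proof}

\begin{remark}
For $0<b<b_*$ the cone $M$ lies in no hyperplane, so it is not special Lagrangian. Indeed, its span is $\U(1)$-invariant, and so is the sum of its projections to the weight spaces $\R$, $\C$ and $\C^2$. The first two projections are nonzero. The third is a complex subspace containing $(z_2,z_3)$ and $(\dot z_2,\dot z_3)-x(z_2,z_3)=3iy(-\bar z_3,\bar z_2)$, which span $\C^2$.
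\end{remark}

\section{$\SU(2)$-invariant Cayley 4-folds}\label{s4}

\begin{dfn}\label{cayleydfn}
Identify $\C^4$ with the matrices $Z=\left(\begin{smallmatrix}z_1&z_3\\ z_2&z_4\end{smallmatrix}\right)$, and let $X\in\SU(2)$ act by $Z\mapsto XZ$. Put $\delta=\det Z$, $\sigma=z_1\bar z_3+z_2\bar z_4$ and
\[
Q=(|z_1|^2-|z_2|^2+|z_3|^2-|z_4|^2)^2+4|z_1\bar z_2+z_3\bar z_4|^2 .
\]
For real constants $A,B,C,D$, let $M\subset\C^4$ be the set where
\begin{equation}\label{four}
Q\,(\Im\delta)^2=A,\quad \Re\delta\,\Im\delta=B,\quad
\Re\sigma\,\Im\delta=C,\quad \Im\sigma\,\Im\delta=D .
\end{equation}
\end{dfn}

We first choose better coordinates. The quaternions $\HH=\R\cdot\SU(2)$ are the real span of $1$ and
\[
U_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
U_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
U_3=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
We take $1,U_1,U_2,U_3$ as an oriented orthonormal basis of $\HH$ and write $p_0,\dots,p_3$ for the components of $p\in\HH$. The conjugate $\bar p$ is the adjoint matrix $p^*$. Every $Z$ can be written uniquely as
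\begin{equation}\label{coords}
Z=\tfrac12(1+i)(p+iq),\qquad p,q\in\HH,
\end{equation}
and the action becomes $(p,q)\mapsto(Xp,Xq)$. In terms of $w_k=p_k+iq_k$,
\[
(z_1,z_2,z_3,z_4)=\tfrac12(1+i)\,(w_0+iw_1,\,-w_2+iw_3,\,w_2+iw_3,\,w_0-iw_1).
\]
This substitution is unitary, with determinant $\big(\frac{1+i}2\big)^4(-2i)^2=1$. So the metric, $\omega$ and $\Omega$ keep their standard form in the coordinates $w_k$.

\begin{thm}\label{cayley}
If $A,B,C,D$ are not all zero, then $M$ is a closed, embedded, $\SU(2)$-invariant Cayley 4-fold, nonempty exactly when $A\ge4(C^2+D^2)$. Each component of $M$ is the image under an element of $\Spin(7)$ of a component of the Lagrangian catenoid
\[
\{p+iq=\lambda X:\ X\in\SU(2),\ \lambda\in\C,\ \Im\lambda^4=8c\},\qquad c=\sqrt{B^2+A/4}\,.
\]
\end{thm}

\begin{proof}
\emph{Step 1: one equation in place of four.} Let $v=\bar pq$. From \eqref{coords},
\[
\delta=-v_0+\tfrac i2(|p|^2-|q|^2),\qquad
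Z^*Z=\tfrac12(|p|^2+|q|^2)+i(v_1U_1+v_2U_2+v_3U_3).
\]
The lower left entry of $Z^*Z$ gives $\sigma=-v_3-iv_2$. Also, $Q$ is the squared difference of the eigenvalues of $ZZ^*$, hence of $Z^*Z$, so $Q=4(v_1^2+v_2^2+v_3^2)$. In terms of the $\SU(2)$-invariant quaternion
\[
\mu=(\Im\delta)\,v=\tfrac12(|p|^2-|q|^2)\,\bar pq ,
\]
equations \eqref{four} therefore read
\[
4(\mu_1^2+\mu_2^2+\mu_3^2)=A,\qquad \mu_0=-B,\qquad \mu_3=-C,\qquad \mu_2=-D .
\]
These have no solution if $A<4(C^2+D^2)$. Otherwise $M$ is the union of one or two level sets of $\mu$, on which $|\mu|=c>0$.

\emph{Step 2: rotating $\mu$ to the real axis.} With $*$ the Hodge star on $\HH$,
\[
\tfrac12\,\omega\w\omega=-\sum_{j<k}dp_{jk}\w dq_{jk},\qquad
\Re\Omega=dp_{0123}+dq_{0123}-\sum_{j<k}dp_{jk}\w *dq_{jk}.
\]
Adding these gives
\[
\Phi_0=dp_{0123}+dq_{0123}-\sum_{k=1}^3(dp_{0k}+*dp_{0k})\w(dq_{0k}+*dq_{0k}).
\]
The form $dq_{0k}+*dq_{0k}$ is $(\bu,\bv)\mapsto\langle U_k\bu,\bv\rangle$, which is preserved by right multiplication by any $g\in\SU(2)$. Hence the isometry $R_g(p,q)=(p,qg)$ preserves $\Phi_0$. Since $\mu\circ R_g=\mu g$, it suffices to treat the level set $\mu=c$.

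\emph{Step 3: the catenoid.} If $\mu=c$ then $\bar pq$ is real and nonzero, so $p+iq=\lambda X$ for some $\lambda\in\C$ and $X\in\SU(2)$, unique up to a common sign. At such points $\mu=\frac18\Im\lambda^4$. The level set is thus the catenoid in the statement.

Parametrize each branch of the curve $\Im\lambda^4=8c$ by $\lambda^4=t+8ic$. The tangent space to the catenoid is spanned by
\[
\dot\lambda X,\quad \lambda XU_1,\quad \lambda XU_2,\quad \lambda XU_3 .
\]
These are nonzero complex multiples of an oriented orthonormal basis of $\HH$. So they are orthogonal, $\omega$ vanishes on them, and $\Omega$ takes the value $\lambda^3\dot\lambda=\frac14$. Thus $\Phi_0$ equals the product $|\lambda^3\dot\lambda|$ of their lengths, and the catenoid is Cayley. It is closed and embedded because $(\lambda,X)\mapsto\lambda X$ is a proper immersion, injective up to sign.
\end{proof}

\begin{remark}
When $A=B=C=D=0$, the set $M=\mu^{-1}(0)$ contains the hypersurface $|p|=|q|$, so this case must be excluded from \cite[Theorem 5.3]{Lotay}. The set is the union of the invariant 4-planes
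\begin{equation}\label{planes}
\{p=0\},\qquad\{q=0\},\qquad\{q=pg\}\quad\text{for }g\in\SU(2).
\end{equation}
Each is the image under some $R_g$ of a plane $\lambda\HH$ with $\lambda^4=\pm1$, and so is Cayley by the calculation in Step 3.
\end{remark}

It remains to see that there are no other examples. The cubic system in \cite[Theorem 5.2]{Lotay} is the coordinate form of
\begin{equation}\label{flow}
\dot Z=U_1Z\times U_2Z\times U_3Z ,
\end{equation}
so the following result contains that theorem.

\begin{thm}\label{all}
Every connected $\SU(2)$-invariant Cayley 4-fold in $\R^8\setminus\{0\}$ is an open subset of one of the 4-folds in Theorem \ref{cayley} or of one of the planes \eqref{planes}. The $\SU(2)$ orbits through any nonzero solution of \eqref{flow} sweep out such a 4-fold.
\end{thm}

\begin{proof}
The components of the nonzero level sets of $\mu$, together with the punctured planes \eqref{planes}, partition $\R^8\setminus\{0\}$ into relatively closed, connected, invariant Cayley 4-folds. For $Z\ne0$ the vectors $U_1Z,U_2Z,U_3Z$ are independent. By Proposition \ref{unique}, the tangent space at $Z$ to any invariant Cayley 4-fold is spanned by them and their triple cross product. These four vector fields therefore span a distribution whose leaves are the members of our partition, and every invariant Cayley 4-fold is an integral manifold of it. A nonzero solution of \eqref{flow} stays in one leaf and crosses the orbits there transversely.
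\end{proof}

\begin{thebibliography}{99}

\bibitem{Englebert} G. Englebert, \emph{Conically singular Cayley submanifolds I: Deformations}, arXiv:2309.07830.

\bibitem{GP} W. Gu and C. Pries, \emph{Examples of Cayley 4-manifolds}, Houston J. Math. \textbf{30} (2004).

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Haskins} M. Haskins, \emph{Special Lagrangian cones}, Amer. J. Math. \textbf{126} (2004), 845--871.

\bibitem{Joyce} D. D. Joyce, \emph{Special Lagrangian $m$-folds in $\C^m$ with symmetries}, Duke Math. J. \textbf{115} (2002), 1--51.

\bibitem{KTW} S. Kong, C.-L. Terng and E. Wang, \emph{Associative cones and integrable systems}, arXiv:math/0602565.

\bibitem{Lotay} J. D. Lotay, \emph{Calibrated submanifolds of $\R^7$ and $\R^8$ with symmetries}, arXiv:math/0601764.

\bibitem{Romshoo} F. Romshoo, \emph{Some results on calibrated submanifolds in Euclidean space of cohomogeneity one and two}, arXiv:2508.01039.

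\bibitem{Trinca} F. Trinca, \emph{Cayley fibrations in the Bryant--Salamon $\Spin(7)$ manifold}, arXiv:2110.09433.

\bibitem{Weinstein} A. Weinstein, \emph{The spherical pendulum and complex integration}, Amer. Math. Monthly \textbf{49} (1942), 521--523.

\end{thebibliography}

\end{document}
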